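\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\BDD}{BDD}
\DeclareMathOperator{\TUPLE}{TUPLE}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\let\eps\varepsilon

\begin{document}

\title[Counting in sparse pseudorandom hypergraphs]{A short proof of a counting lemma for sparse pseudorandom hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypergraphs, counting lemma, pseudorandomness}
\subjclass[2020]{05C60 (primary), 05C65 (secondary)}

\begin{abstract}
We give a short, self-contained proof of the counting lemma of Kohayakawa, Mota, Schacht and Taraz for linear connector-free hypergraphs in sparse pseudorandom hypergraphs. The proof deletes one edge at a time and bounds the error by a greedy count and two applications of the Cauchy--Schwarz inequality. It gives a polynomial error term and does not need the density to tend to zero.
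\end{abstract}

\maketitle

\section{Introduction}

A counting lemma says that a pseudorandom graph or hypergraph contains about as many copies of a fixed pattern as a random one of the same density. For dense graphs such statements go back to Thomason~\cite{Th} and to Chung, Graham and Wilson~\cite{CGW}. Sparse graphs are more delicate (see~\cite{CG,CFZ14}). For instance, correct densities of all triangle-free graphs do not force the correct density of triangles~\cite{SSTZ}. Kohayakawa, R\"odl and Sissokho~\cite{KRS} showed that triangle-free graphs can be counted when no common neighbourhood is too large, and Kohayakawa, Mota, Schacht and Taraz~\cite{KMST} extended this to hypergraphs. The purpose of this note is to give a simpler proof of the latter result.

We first recall the definitions from~\cite{KMST}. Throughout, $k\geq2$ and $G=(V,E)$ is a $k$-uniform hypergraph with $n\geq k$ vertices. For $S\in\binom{V}{k-1}$ we write
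\[
N(S)=\{x\in V\colon S\cup\{x\}\in E\}.
\]

\begin{property}[Boundedness Property]
We write $G\in\BDD(d,C,p)$ if
\[
|N(S_1)\cap\dots\cap N(S_r)|\leq Cnp^r
\]
whenever $1\leq r\leq d$ and $S_1,\dots,S_r\in\binom{V}{k-1}$ are distinct.
\end{property}

\begin{property}[Tuple Property]
Call a family of $r$ distinct sets $S_1,\dots,S_r\in\binom{V}{k-1}$ \emph{exceptional} if
\[
\big||N(S_1)\cap\dots\cap N(S_r)|-np^r\big|\geq\delta np^r.
\]
We write $G\in\TUPLE(d,\delta,p)$ if, for each $1\leq r\leq d$, the proportion of exceptional families among all families of size $r$ is at most $\delta$.
\end{property}

\begin{definition}
The hypergraph $G$ is \emph{$(d_1,C,d_2,\delta,p)$-pseudorandom} if it has $p\binom nk$ edges and lies in both $\BDD(d_1,C,p)$ and $\TUPLE(d_2,\delta,p)$.
\end{definition}

The pattern $H$ will be a $k$-uniform hypergraph that is \emph{linear}, meaning that two edges share at most one vertex. To avoid trivialities we assume that $H$ has at least one edge. A \emph{connector} of $H$ is an edge $f$ for which some vertex $v\notin f$ lies in $k$ edges that each meet $f$ in exactly one vertex. Thus a graph is connector-free precisely when it is triangle-free. Let $d_H$ be the largest minimum degree of a subhypergraph of $H$, let $\Delta(H)$ be the maximum degree of $H$, and put
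\[
D_H=\min\{kd_H,\Delta(H)\},
\]
so that $1\leq d_H\leq D_H$. We denote by $e(H)$ the number of edges of $H$, and by $\cE(H,G)$ the set of \emph{embeddings} of $H$ into $G$, that is, of injections $V(H)\to V$ that send edges to edges.

\begin{theorem}[Kohayakawa, Mota, Schacht and Taraz]\label{thm:KMST}
Let $H$ be a linear connector-free $k$-uniform hypergraph with $m\geq4$ vertices. For all $\eps>0$ and $C>1$ there is $\delta>0$ with the following property. If $n^{-1/D_H}\ll p=o(1)$ and $n$ is large enough, then every $(D_H,C,2,\delta,p)$-pseudorandom $k$-uniform hypergraph $G$ on $n$ vertices satisfies
\[
\big||\cE(H,G)|-n^mp^{e(H)}\big|<\eps n^mp^{e(H)}.
\]
\end{theorem}

We prove the following quantitative form.

\begin{theorem}\label{thm:main}
Let $H$ be a linear connector-free $k$-uniform hypergraph with $m$ vertices and let $C>1$. There is $K=K(H,C)$ such that, whenever $\delta,p\in(0,1]$ and $n\geq m$ satisfy $np^{d_H}\geq1/\delta$, every $n$-vertex $k$-uniform hypergraph $G\in\BDD(D_H,C,p)\cap\TUPLE(2,\delta,p)$ satisfies
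\[
\big||\cE(H,G)|-n^mp^{e(H)}\big|\leq K\delta^{1/4}n^mp^{e(H)}.
\]
\end{theorem}

To obtain Theorem~\ref{thm:KMST}, choose $\delta\leq 1$ with $K\delta^{1/4}<\eps$ and note that $p\gg n^{-1/D_H}$ gives $np^{d_H}\geq np^{D_H}\to\infty$.

The proof in~\cite{KMST} adds one vertex at a time, so it needs to know the size of a typical common neighbourhood. Two second moment arguments transfer the tuple property from pairs of $(k-1)$-sets to pairs of vertices, and from there to $d_H$-tuples of $(k-1)$-sets. Partial embeddings are then classified as induced or not and as ``clean'' or ``polluted'', each bad class is shown to be small, and the lower and upper bounds are derived separately.

We instead compare $|\cE(J,G)|$ with $p\,|\cE(J-e,G)|$, where $J\subseteq H$ and $e$ is an edge at a vertex of least positive degree in $J$. The difference is a signed sum with no main term. Consequently every factor in it, except the one belonging to $e$, needs only an upper bound up to a constant, and the boundedness property provides this. Neither transfer of the tuple property is needed, and no embeddings are set aside.

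The individual tools are not new. Changing one edge at a time is the usual proof of the dense counting lemma~\cite[Chapter~10]{Lo}, and it has been used for cycles in sparse graphs~\cite{CFSZ,Pa}. The reduction to a signed count of $4$-cycles by Cauchy--Schwarz is standard in the theory of quasirandomness (see~\cite{Go}). Conlon, Fox and Zhao~\cite{CFZ14,CFZ15} double vertices by Cauchy--Schwarz to count in subgraphs of jumbled graphs and of hypergraphs satisfying a linear forms condition. Bollob\'as and Riordan~\cite[Section~3]{BR} deduce counts of triangle-free graphs from the count of $4$-cycles, assuming that certain homomorphism densities are bounded. From~\cite{KRS,KMST} we keep the greedy bound on extensions, and our two exchanges of summation are signed versions of double countings in~\cite{KMST}. No result from these works is used without proof.

Section~\ref{sec:aux} contains the Cauchy--Schwarz estimate and Section~\ref{sec:ext} the greedy bound. They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains two remarks.

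\section{An auxiliary result}\label{sec:aux}

For sets $S_1,\dots,S_r\in\binom{V}{k-1}$, not necessarily distinct, let
\[
Y(S_1,\dots,S_r)=\frac{|N(S_1)\cap\dots\cap N(S_r)|-p\,|N(S_2)\cap\dots\cap N(S_r)|}{np^r},
\]
where for $r=1$ the second intersection is $V$. In all expectations, $x,y\in V$ and $S,T,S_1,\dots,S_r\in\binom{V}{k-1}$ are uniform and independent.

\begin{lemma}\label{lem:CS}
Let $r\geq1$, $C>1$ and $\delta,p\in(0,1]$, and suppose that $np^r\geq1/\delta$. If $G$ lies in $\BDD(\min\{r,2\},C,p)$ and in $\TUPLE(2,\delta,p)$, then
\[
\EE\,|Y(S_1,\dots,S_r)|=O(\delta^{1/4}),
\]
where the implied constant depends only on $k$, $r$ and $C$.
\end{lemma}

\begin{proof}
If $r=1$, then $|Y|=\big||N(S_1)|/(np)-1\big|$ is always at most $C$, and it is less than $\delta$ with probability at least $1-\delta$. Hence $\EE|Y|\leq(C+1)\delta$.

Let $r\geq2$. Put $g(x,S)=1/p$ if $x\in N(S)$ and $g(x,S)=0$ otherwise, and let $h=g-1$. Then $Y=\EE_x\,h(x,S_1)g(x,S_2)\cdots g(x,S_r)$. Squaring and averaging first over the sets, we get
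\begin{equation}\label{eq:square}
\EE\,Y^2=\EE_{x,y}\,\alpha(x,y)^{r-1}\beta(x,y),
\end{equation}
where $\alpha(x,y)=\EE_S\,g(x,S)g(y,S)$ and $\beta(x,y)=\EE_S\,h(x,S)h(y,S)$.

If $x,y\in N(S)$ and we write $S=R\cup\{z\}$ with $|R|=k-2$, then $z$ lies in $N(R\cup\{x\})\cap N(R\cup\{y\})$. So the number of such $S$ is at most $n^{k-2}\cdot Cnp^2$ when $x\neq y$, and at most $n^{k-2}\cdot Cnp$ when $x=y$. Therefore $\alpha(x,y)=O(1)$ for $x\neq y$, while $0\leq\beta(x,x)\leq\alpha(x,x)+1=O(1/p)$. The terms with $x=y$ thus contribute $O(1/(np^r))=O(\delta)$ to~\eqref{eq:square}, and
\begin{equation}\label{eq:beta}
\EE\,Y^2=O\big(\EE|\beta|+\delta\big).
\end{equation}

By Cauchy--Schwarz and a second exchange of summation,
\begin{equation}\label{eq:cycle}
(\EE|\beta|)^2\leq\EE\,\beta^2=\EE\,h(x,S)h(y,S)h(x,T)h(y,T)=\EE_{S,T}\,\gamma(S,T)^2,
\end{equation}
where
\[
\gamma(S,T)=\EE_x\,h(x,S)h(x,T)=\frac{|N(S)\cap N(T)|}{np^2}-\frac{|N(S)|}{np}-\frac{|N(T)|}{np}+1.
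\]
The event $S=T$ has probability at most $1/n$, and on it $\gamma=O(1/p)$. For $S\neq T$ we always have $\gamma=O(1)$, and we have $|\gamma|<3\delta$ unless one of $\{S\}$, $\{T\}$, $\{S,T\}$ is exceptional, which happens with probability at most $3\delta$. Hence
\[
\EE\,\gamma^2=O\Big(\frac1{np^2}+\delta^2+\delta\Big)=O(\delta).
\]
Now~\eqref{eq:beta} and~\eqref{eq:cycle} give $(\EE|Y|)^2\leq\EE\,Y^2=O(\delta^{1/2})$.
\end{proof}

\section{Extension Lemma}\label{sec:ext}

A set of vertices is \emph{stable} if it contains no edge. Deleting vertices from a hypergraph also deletes the edges that meet them. The next lemma is a variant of~\cite[Lemma~3.1]{KMST}. That lemma is stated for at most $\max\{k,d_H\}$ prescribed vertices, whereas we need up to $(k-1)d_H$.

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $H$ be a linear $k$-uniform hypergraph, let $C>1$ and let $G\in\BDD(D_H,C,p)$. Suppose that $F\subseteq H$ and that $U\subseteq V(F)$ is stable in $F$ with $|U|\leq(k-1)d_H$. Then every map $U\to V$ extends to at most
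\[
(Cn)^{|V(F)|-|U|}\,p^{e(F)}
\]
embeddings of $F$ into $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. If $V(F)=U$, then $e(F)=0$ and the claim is clear. Otherwise, choose a vertex $w$ of degree at most $d_H$ in $F-U$, and let $s$ be its degree in $F$. By linearity, at most $|U|$ edges through $w$ meet $U$, so $s\leq d_H+|U|\leq kd_H$. Also $s\leq\Delta(H)$, and hence $s\leq D_H$.

Given an embedding of $F-w$, the image of $w$ must lie in the common neighbourhood of $s$ distinct $(k-1)$-sets. This leaves at most $Cnp^s$ choices, also when $s=0$. Since $e(F-w)=e(F)-s$, the claim follows from the induction hypothesis for $F-w$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implied constants depend only on $H$ and $C$. For $J\subseteq H$ with $V(J)=V(H)$, put
\[
t(J)=\frac{|\cE(J,G)|}{n^mp^{e(J)}}.
\]
If $J$ has no edges, then $t(J)=1+O(1/n)=1+O(\delta)$. It therefore suffices to show that every other $J$ has an edge whose deletion changes $t(J)$ by $O(\delta^{1/4})$, since $e(H)$ such deletions then give $t(H)=1+O(\delta^{1/4})$.

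Let $v$ be a vertex of least positive degree in $J$, and let $e_1,\dots,e_r$ be the edges of $J$ through $v$. Then $r\leq d_H$, and so $np^r\geq1/\delta$. By linearity the sets $W_i=e_i\setminus\{v\}$ are pairwise disjoint. Their union $U$ has $(k-1)r$ vertices and is stable: an edge inside $U$ would meet each $e_i$ at most once, so it would meet $k$ of them and be a connector.

We delete $e_1$. Let $\psi$ be an embedding of $J-v$ and write $S_i=\psi(W_i)$. The extensions of $\psi$ to $J$ and to $J-e_1$ correspond to the vertices outside the image of $\psi$ in
\[
N(S_1)\cap\dots\cap N(S_r)\qquad\text{and}\qquad N(S_2)\cap\dots\cap N(S_r),
\]
respectively. So the number of extensions to $J$, minus $p$ times the number of extensions to $J-e_1$, differs from $np^rY(S_1,\dots,S_r)$ by at most $m\leq m\delta np^r$. Summing over $\psi$ gives
\[
\big||\cE(J,G)|-p\,|\cE(J-e_1,G)|\big|\leq np^r\sum_{\psi\in\cE(J-v,G)}\Big(\big|Y\big(\psi(W_1),\dots,\psi(W_r)\big)\big|+m\delta\Big).
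\]
By Lemma~\ref{lem:ext} with $F=J-v$, each tuple $(S_1,\dots,S_r)$ arises from at most
\[
\big((k-1)!\big)^r(Cn)^{m-1-|U|}p^{e(J)-r}\leq\binom{n}{k-1}^{-r}C^mn^{m-1}p^{e(J)-r}
\]
embeddings $\psi$. Dividing by $n^mp^{e(J)}$ and applying Lemma~\ref{lem:CS}, which is allowed because $r\leq D_H$, we conclude that
\[
|t(J)-t(J-e_1)|\leq C^m\big(\EE|Y(S_1,\dots,S_r)|+m\delta\big)=O(\delta^{1/4}).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The passage from pairs to longer tuples~\cite[Lemma~2.3]{KMST} was not needed above, but it follows from Lemma~\ref{lem:CS} with polynomial bounds. Indeed,
\[
\frac{|N(S_1)\cap\dots\cap N(S_r)|}{np^r}-1=\sum_{j=1}^rY(S_j,\dots,S_r),
\]
and for large $n$ the random sets $S_1,\dots,S_r$ are distinct with probability at least $1/2$. Markov's inequality then shows that, for large $n$ with $np^d\geq1/\delta$, the properties $\BDD(2,C,p)$ and $\TUPLE(2,\delta,p)$ imply $\TUPLE(d,O(\delta^{1/8}),p)$.

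The absence of connectors was used only to see that $U$ is stable. Theorem~\ref{thm:main} therefore holds for every linear $H$ whose edges can be deleted one by one so that each of them, at the time of its deletion, contains a vertex of degree at most $d_H$ whose neighbours form a stable set.

\begin{thebibliography}{99}

\bibitem{BR}
B.~Bollob\'as and O.~Riordan, \emph{Metrics for sparse graphs}, Surveys in Combinatorics 2009, London Math. Soc. Lecture Note Ser. 365, Cambridge Univ. Press, 2009, 211--287.

\bibitem{CG}
F.~Chung and R.~Graham, \emph{Sparse quasi-random graphs}, Combinatorica \textbf{22} (2002), 217--244.

\bibitem{CGW}
F.~Chung, R.~Graham and R.~Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CFSZ}
D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao, \emph{The regularity method for graphs with few $4$-cycles}, arXiv:2004.10180.

\bibitem{CFZ14}
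D.~Conlon, J.~Fox and Y.~Zhao, \emph{Extremal results in sparse pseudorandom graphs}, Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{CFZ15}
D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{Go}
W.~T.~Gowers, \emph{Quasirandomness, counting and regularity for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 143--184.

\bibitem{KMST}
Y.~Kohayakawa, G.~O.~Mota, M.~Schacht and A.~Taraz, \emph{Counting results for sparse pseudorandom hypergraphs~I}, European J. Combin. \textbf{65} (2017). Statement numbers refer to arXiv:1602.08782.

\bibitem{KRS}
Y.~Kohayakawa, V.~R\"odl and P.~Sissokho, \emph{Embedding graphs with bounded degree in sparse pseudorandom graphs}, Israel J. Math. \textbf{139} (2004), 93--137.

\bibitem{Lo}
L.~Lov\'asz, \emph{Large networks and graph limits}, Amer. Math. Soc. Colloq. Publ. 60, Amer. Math. Soc., 2012.

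\bibitem{Pa}
A.~Pascadi, \emph{The sparse regularity method with Schatten norms and entropy}, arXiv:2305.08567.

\bibitem{SSTZ}
A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao, \emph{A counterexample to the Bollob\'as--Riordan conjectures on sparse graph limits}, arXiv:2003.05272.

\bibitem{Th}
A.~Thomason, \emph{Pseudorandom graphs}, Random Graphs '85 (Pozna\'n, 1985), North-Holland Math. Stud. 144, North-Holland, 1987, 307--331.

\end{thebibliography}

\end{document}
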